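\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{The range of the Kauffman bracket\\ on virtual knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which Laurent polynomials are Jones polynomials of virtual knots. They are exactly the elements of $\Z[t^{\pm1/2}]$ congruent to $1$ modulo $(1-t)(1-t^{3/2})$. A surface of genus two always suffices, and a polynomial with integer exponents is realized by a null-homotopic knot in the thickened torus. As a corollary, we describe the corresponding values of the signed Bollob\'as--Riordan polynomial, orientable or not. The proofs are constructive.
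\end{abstract}

\section{Introduction}

Virtual knots, introduced by L.~Kauffman \cite{Kau}, may be thought of as knot diagrams drawn on closed oriented surfaces. The Kauffman bracket makes sense for such diagrams, and so does the Jones polynomial. S.~Chmutov identified this bracket with an evaluation of the signed Bollob\'as--Riordan polynomial of a ribbon graph \cite{BR,Chm}. The quasi-tree expansion of A.~Champanerkar, I.~Kofman and N.~Stoltzfus \cite{CKS}, extended to non-orientable ribbon graphs by F.~Vignes-Tourneret \cite{VT}, then writes it as a sum of signed monomials, one for each connected state. In this article we find all the polynomials that such sums can produce for a knot.

In 1935, H.~Seifert characterized the Alexander polynomials of knots \cite{Sei}. V.~Jones asked for the analogous characterization of his own polynomial (see \cite[\S1.1]{Oht}). He had shown that, for a classical knot,
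\begin{equation}\label{eq:Jones}
V(t)=1-(1-t)(1-t^{3})\,Q(t)\qquad\text{with }Q\in\Z[t^{\pm1}]
\end{equation}
\cite{Jon}. There are further restrictions: $V(i)=\pm1$ \cite{Mur}, and $\pm V(e^{i\pi/3})$ is a power of $i\sqrt3$ \cite{LM}. The known constructions prescribe only parts of the polynomial, for instance its extreme coefficients \cite{Man}. In the virtual setting, half-integer exponents appear; N.~Kamada showed that they do not for checkerboard colourable knots \cite{Kam}. We know of no earlier description of the whole range.

We solve Jones's problem for virtual knots. A polynomial $V\in\Z[t^{\pm1/2}]$ is the Jones polynomial of a virtual knot if and only if $(1-t)(1-t^{3/2})$ divides $V-1$. Moreover, \emph{every} $Q$ in \eqref{eq:Jones} comes from a null-homotopic knot in the thickened torus. Such a knot is in particular almost classical \cite{Bod}. Thus, among the restrictions on classical Jones polynomials, only \eqref{eq:Jones} survives the passage from the sphere to the torus.

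The difficulty is that the usual operations on diagrams multiply brackets, whereas prescribing a polynomial requires adding to it. We exhibit two braids in the annulus which act on a plane of tangle brackets by non-commuting triangular matrices. Words in these braids add an arbitrary multiple of a fixed vector. The use of braid actions on brackets of tangles to obtain exact identities comes from S.~Eliahou, L.~Kauffman and M.~Thistlethwaite \cite{EKT}. Looking for two arcs whose pairing degenerates is in the spirit of the work of J.~Moody and S.~Bigelow on the Burau representation \cite{Moo,Big}. The underlying algebra is the affine Temperley--Lieb algebra \cite{GL}, but we need none of its theory.

Section~\ref{sec:bracket} recalls the bracket of a virtual link and of a tangle. In section~\ref{sec:values}, we evaluate it at a few roots of unity, which gives the necessary condition. Section~\ref{sec:annulus} constructs the two braids. The main theorems are stated and proved in section~\ref{sec:main}, and section~\ref{sec:ribbon} translates them into the language of ribbon graphs. An appendix carries out both constructions on examples.

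\begin{note}
Jones's problem for classical knots remains open, and we do not characterize the polynomials of links with several components.
\end{note}

\section{The bracket of a virtual tangle}\label{sec:bracket}

\subsection{Virtual links}

A \textbf{diagram} is a link diagram on a closed oriented surface. It represents a link in the thickened surface, hence a virtual link, and every virtual link arises in this way \cite{CKSa}. A \textbf{state} of a diagram $D$ chooses the $A$- or the $B$-splitting at each crossing. It consists of disjoint circles.

\begin{defn}[Notations]
Throughout the article:
\begin{itemize}
\item $u=A^{-2}=t^{1/2}$ and $\delta=-u-u^{-1}$,
\item $R=\Z[t^{\pm1}]$, so that $\Z[u^{\pm1}]=R\oplus uR$; the elements of $R$ are called \textbf{even} and those of $uR$ \textbf{odd},
\item $z\doteq z'$ means that $z=\pm A^{j}z'$ for some $j\in\Z$.
\end{itemize}
\end{defn}

Let $a(s)$, $b(s)$ and $c(s)$ be the numbers of $A$-splittings, $B$-splittings and circles of a state $s$, all circles being counted, contractible or not. The Kauffman bracket and the Jones polynomial are
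\begin{equation}
[D]=\sum_{s}A^{a(s)-b(s)}\delta^{c(s)-1},\qquad V_{D}=(-A^{3})^{-w(D)}[D],
\end{equation}
where $w(D)$ is the writhe. At a positive crossing, the splitting which respects the orientation is the $A$-splitting. The integers $a(s)-b(s)$ and $w(D)$ have the same parity, so $V_{D}\in\Z[u^{\pm1}]$.

\subsection{Tangles and matchings}

A \textbf{tangle} is a diagram on an oriented surface with boundary, with finitely many labelled ends on the boundary. Each of its states joins the ends in pairs, and so defines a perfect matching $m(s)$ of the ends. The bracket of a tangle $T$ is
\[
\langle T\rangle=\sum_{s}A^{a(s)-b(s)}\delta^{c(s)}\,m(s),
\]
where $c(s)$ counts the closed circles. It lies in the free $\Z[A^{\pm1}]$-module spanned by the matchings.

For two matchings $m,m'$ of the same set, let $(m,m')=\delta^{c}$, where $c$ is the number of cycles of $m\cup m'$. We extend this pairing bilinearly. If a diagram $D$ is obtained by gluing $T$ to $T'$ along all their ends, then
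\begin{equation}\label{eq:glue}
\delta\,[D]=\big(\langle T\rangle,\langle T'\rangle\big).
\end{equation}

Given two ends, let $e$ be the linear operator which joins them and then draws a new arc between them. A closed circle created in the process is replaced by the factor $\delta$. This operator is self-adjoint for the pairing, and $e^{2}=\delta e$. Attaching a crossing to two neighbouring ends acts on the bracket by $A(1+ue)$ or by its inverse $A^{-1}(1+u^{-1}e)$, according to the crossing chosen. Since $1+u\delta=-t$, we have
\begin{equation}\label{eq:power}
(1+ue)^{n}=1+\frac{(-t)^{n}-1}{\delta}\,e\quad(n\in\Z),\qquad\text{in particular}\quad(1+ue)^{2}=1+u(1-t)e.
\end{equation}

\section{Special values}\label{sec:values}

The evaluations of this section are well known for classical links \cite{Jon}. We give proofs which work on any surface.

\begin{lemma}\label{lem:one}
If $D$ has $n$ crossings and $k$ components, then $[D]=(-1)^{n}(-2)^{k-1}$ at $A=1$.
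\end{lemma}

\begin{proof}
The four half-edges at a crossing can be paired in three ways. Two are the splittings. The third goes straight across; it is drawn without a crossing after adding a handle. Fix a state of the other crossings. The three pairings then give $c+1$, $c$ and $c$ circles, in some order. At $A=1$ we have $\delta=-2$ and $\delta^{c+1}+2\delta^{c}=0$. Replacing a crossing by the straight pairing therefore changes the sign of $[D]$. Doing so at every crossing leaves $k$ circles.
\end{proof}

\begin{prop}\label{prop:nec}
If $D$ is a knot diagram, then $V_{D}\equiv1$ modulo $(1-u^{2})(1-u^{3})$.
\end{prop}

\begin{proof}
The modulus is $(1-u)^{2}(1+u)(1+u+u^{2})$. It is monic up to sign, so it is enough to examine its roots. Let $n$ be the number of crossings and $w$ the writhe.

At $A=1$, lemma~\ref{lem:one} gives $V_{D}=1$. The derivative of $\delta$ vanishes there, so the derivative of $[D]$ is the sum over the crossings $p$ of $[D^{A}_{p}]-[D^{B}_{p}]$, where $D^{A}_{p}$ and $D^{B}_{p}$ are the two splittings of $D$ at $p$. The oriented splitting has two components and the other has one. By lemma~\ref{lem:one}, a crossing of sign $\varepsilon$ contributes $3\varepsilon(-1)^{n}$. Hence $[D]'=3w(-1)^{n}$, and $V_{D}'=0$ at $A=1$.

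At $A=e^{i\pi/3}$, the number $u$ is a primitive cube root of unity and $\delta=A+A^{-1}=-A^{3}=1$. Thus $V_{D}=(A+A^{-1})^{n}=1$.

At $A=i$, we have $u=-1$ and $\delta=2$. Then $2[D]$ is the sum of $i^{a(s)-b(s)}$ over all states with oriented circles. Group these terms according to the orientation they induce on the edges of $D$. At each crossing, two edges come in and two go out. If the incoming edges are opposite, both splittings are allowed and the group carries a factor $i+i^{-1}=0$. The only groups left are the two orientations of the knot, and each contributes $i^{w}$. As $-A^{3}=i$, we get $V_{D}=1$.
\end{proof}

The next lemma spares us from counting components and writhes in the constructions.

\begin{lemma}\label{lem:norm}
Let $V\in\Z[u^{\pm1}]$ be congruent to $1$ modulo $(1-u)^{2}$. If a diagram $D$ satisfies $[D]\doteq V$, then $D$ is a knot diagram and $V_{D}=V$.
\end{lemma}

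\begin{proof}
At $A=1$ we have $[D]=\pm1$, so $D$ has one component by lemma~\ref{lem:one}. Write $V_{D}=\pm A^{j}V$. Both $V_{D}$ and $V$ have value $1$ and derivative $0$ at $A=1$. Hence the sign is $+$ and $j=0$.
\end{proof}

\section{Braids in the annulus}\label{sec:annulus}

\subsection{Six matchings}

Let $C=\R/4\Z$. We consider tangles in the annulus $C\times[0,1]$ with six ends. The ends $1,2,3,4$ lie on the top circle, at the positions of the same name. The ends $6$ and $5$ lie on the bottom circle, at positions $3$ and $4$ respectively. Six matchings join odd labels to even labels:
\begin{align*}
m_{1}&=\{12,36,45\},&m_{2}&=\{23,16,45\},&n_{1}&=\{12,34,56\},\\
m_{3}&=\{34,16,25\},&m_{4}&=\{14,36,25\},&n_{2}&=\{23,14,56\}.
\end{align*}
The indices of the $m_{i}$ are read modulo $4$ and those of the $n_{i}$ modulo $2$. For $i\in\Z/4\Z$, let $e_{i}$ be the operator attached to the top ends $i$ and $i+1$. Directly from the definition,
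\begin{equation}\label{eq:action}
e_{i}m_{i}=\delta m_{i},\quad e_{i}m_{i\pm1}=m_{i},\quad e_{i}m_{i+2}=n_{i},\quad e_{i}n_{i}=\delta n_{i},\quad e_{i}n_{i+1}=n_{i}.
\end{equation}

We put $s_{i}=1+ue_{i}$. A word in the $s_{i}^{\pm1}$ describes a braid on four strands in the annulus, the rightmost letter being the lowest crossing. Stacking this braid on top of a tangle applies the word to its bracket, up to a power of $A$.

\begin{defn}[Closure of a braid]\label{def:closure}
Let $M$ be the crossingless tangle made of a short arc $12$ and of the two vertical arcs $36$ and $45$. Its bracket is $m_{1}$.

Let $M'$ be the following crossingless tangle in a second annulus. The ends $1,2,3,4$ are on its bottom circle, and the ends $6,5$ are on its top circle, at positions $3,4$. It is made of a short arc $34$ and of two parallel arcs $16$ and $25$, each of which advances by two units along $C$. Its bracket is $m_{3}$.

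For a braid word $\beta$, we stack $M$, $\beta$ and $M'$, and glue the top circle of $M'$ to the bottom circle of $M$. This gives a diagram $\widehat\beta$ on the torus.
\end{defn}

By \eqref{eq:glue},
\begin{equation}\label{eq:closure}
\delta\,[\widehat\beta]\doteq(\beta m_{1},m_{3}).
\end{equation}
The closure of the empty word is a contractible circle. Indeed, the strip between the arcs $16$ and $25$ of $M'$ continues as the strip between the arcs $36$ and $45$ of $M$, and the two short arcs close it into a disc.

We will also use the \textbf{alternating orientation} of the edges of $\widehat\beta$. In the braid, the edges at odd positions point upwards and those at even positions point downwards. The arcs of $M$ run from their even end to their odd end, and those of $M'$ the other way. Both splittings of every crossing are compatible with this orientation, and their two arcs point in opposite directions.

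\subsection{An invariant plane}

\begin{defn}
We set $\gamma=s_{2}s_{4}^{-1}$, $\theta=\gamma s_{3}\gamma^{-1}$ and
\[
\nu=\delta\,(m_{1}+um_{2}+m_{3}+u^{-1}m_{4}+n_{2})-2n_{1}.
\]
\end{defn}

The braids $s_{1}$ and $\theta$ both exchange the points $1$ and $2$. The first does so along the short arc of $C$, and the second along the long one.

\begin{lemma}\label{lem:plane}
We have $e_{1}\nu=e_{3}\nu=0$ and
\[
s_{1}m_{1}=-t\,m_{1},\qquad s_{1}\nu=\nu,\qquad\theta m_{1}=-t\,m_{1}-u\,\nu,\qquad\theta\nu=\nu.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:action}, $e_{1}\nu=\delta\big((\delta+u+u^{-1})m_{1}+2n_{1}\big)-2\delta n_{1}=0$. In the same way $e_{3}\nu=0$. The formulas for $s_{1}$ follow.

The operators $e_{2}$ and $e_{4}$ commute, so
\[
\gamma=(1+ue_{2})(1+u^{-1}e_{4}),\qquad\gamma^{-1}=(1+u^{-1}e_{2})(1+ue_{4}).
\]
Using \eqref{eq:action} again,
\begin{align*}
\gamma n_{1}&=n_{1}+(u+u^{-1}+\delta)n_{2}=n_{1},\\
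\gamma m_{3}&=m_{3}+um_{2}+u^{-1}m_{4}+n_{2},\\
\gamma^{-1}m_{1}&=m_{1}+u^{-1}m_{2}+um_{4}+n_{2}.
\end{align*}
The second line says that $\nu=\delta m_{1}+\delta\gamma m_{3}-2n_{1}$. The third gives $e_{3}\gamma^{-1}m_{1}=2n_{1}-\delta m_{3}$. Therefore
\begin{align*}
\gamma e_{3}\gamma^{-1}m_{1}&=2n_{1}-\delta\gamma m_{3}=\delta m_{1}-\nu,\\
e_{3}\gamma^{-1}\nu&=\delta(2n_{1}-\delta m_{3})+\delta^{2}m_{3}-2\delta n_{1}=0.
\end{align*}
Since $\theta=1+u\gamma e_{3}\gamma^{-1}$, the formulas for $\theta$ follow.
\end{proof}

\begin{defn}[Translations]
For $k\in\Z$, let $\tau_{k}=s_{1}^{-k-2}\,\theta\,s_{1}^{k+1}$. Any $x\in R$ can be written uniquely as $x=\sum_{k}x_{k}(-t)^{k}$ with $x_{k}\in\Z$. We define the braid word
\[
\tau(x)=\prod_{k}\tau_{k}^{x_{k}},
\]
with the factors written from left to right by increasing $k$.
\end{defn}

\begin{lemma}\label{lem:trans}
For all $x\in R$, we have $\tau(x)m_{1}=m_{1}+u^{3}x\,\nu$ and $\tau(x)\nu=\nu$.
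\end{lemma}

\begin{proof}
By lemma~\ref{lem:plane}, $\tau_{k}$ fixes $\nu$ and sends $m_{1}$ to
\[
m_{1}-u(-t)^{k+1}\nu=m_{1}+u^{3}(-t)^{k}\nu.
\]
Under composition, the coefficients of $\nu$ add up.
\end{proof}

\begin{lemma}\label{lem:pairings}
The following pairings hold:
\begin{align*}
(m_{1},m_{3})&=\delta,&(n_{1},m_{3})&=\delta^{2},&(\nu,m_{3})&=0,\\
(m_{1},m_{2})&=\delta^{2},&(n_{1},m_{2})&=\delta,&(\nu,m_{2})&=\delta\,t^{-1}(1-t^{3}).
\end{align*}
\end{lemma}

\begin{proof}
The first two columns are counts of cycles. Next, $\delta(\nu,m_{3})=(\nu,e_{3}m_{3})=(e_{3}\nu,m_{3})=0$. Finally, $m_{2}$ pairs with $m_{1},m_{2},m_{3},m_{4},n_{2},n_{1}$ to give $\delta^{2},\delta^{3},\delta^{2},\delta,\delta^{2},\delta$ respectively. Hence
\[
(\nu,m_{2})=\delta\,(3\delta^{2}+u\delta^{3}+u^{-1}\delta-2)=\delta\,(u^{-2}-u^{4}).\qedhere
\]
\end{proof}

As $s_{2}m_{3}=m_{3}+um_{2}$, the last two lemmas give the following.

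\begin{cor}\label{cor:basic}
For all $x\in R$,
\[
\big(s_{2}\tau(x)m_{1},\,m_{3}\big)=-t\,\delta\,\big(1-x(1-t^{3})\big).
\]
\end{cor}

\section{Knots with a prescribed polynomial}\label{sec:main}

\subsection{The general case}

\begin{thm}[Realization]\label{thm:main}
For $V\in\Z[t^{\pm1/2}]$, the following are equivalent:
\begin{enumerate}
\item $V$ is the Jones polynomial of a virtual knot,
\item $(1-t)(1-t^{3/2})$ divides $V-1$,
\item $V$ is the Jones polynomial of a knot diagram on the surface of genus two.
\end{enumerate}
\end{thm}

Corollary~\ref{cor:basic} provides one free parameter in $R$. A general $V$ has an even part and an odd part, so we need two. We will realize these parts as the two coordinates of the bracket of a tangle with four ends.

Consider a tangle on the torus with one open disc removed. Let $p_{1},p_{2},p_{2}',p_{1}'$ be its ends, in cyclic order around the hole. The three matchings are
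\[
X=\{p_{1}p_{1}',\,p_{2}p_{2}'\},\qquad Y=\{p_{1}p_{2},\,p_{1}'p_{2}'\},\qquad Z=\{p_{1}p_{2}',\,p_{2}p_{1}'\}.
\]
Each pairs with itself to give $\delta^{2}$, and with the other two to give $\delta$.

\begin{lemma}\label{lem:hole}
For all $x,y\in R$, there is a tangle $T_{x,y}$ on the torus with one hole such that $\langle T_{x,y}\rangle\doteq z_{x,y}$, where
\[
z_{x,y}=u(1-t^{2})y\;X+\big(1-x(1-t^{3})+t(1-t)y\big)\,Y.
\]
\end{lemma}

\begin{proof}
Take the closure of $s_{2}\tau(x)\tau(y)$. At the level between $\tau(y)$ and $\tau(x)$, remove a small disc meeting the strands at positions $1$ and $2$. Call $p_{1},p_{2}$ the two lower ends so created, and $p_{1}',p_{2}'$ the two upper ones.

In the alternating orientation, $p_{1}$ and $p_{2}'$ point into the hole, while $p_{2}$ and $p_{1}'$ point out of it. The arcs of a state are coherently oriented, so no state produces $Z$. Thus $\langle T_{x,y}\rangle$ is a combination of $X$ and $Y$.

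Filling the hole with $X$ restores the two strands. Filling it with $Y$ inserts $e_{1}$ between $\tau(y)$ and $\tau(x)$. By lemmas~\ref{lem:plane} and~\ref{lem:trans},
\[
\tau(x)\tau(y)m_{1}=\tau(x+y)m_{1},\qquad\tau(x)\,e_{1}\,\tau(y)m_{1}=\delta\,\tau(x)m_{1}.
\]
By corollary~\ref{cor:basic}, we therefore have $\langle T_{x,y}\rangle\doteq\alpha X+\beta Y$ with
\[
\delta\alpha+\beta=1-(x+y)(1-t^{3}),\qquad\alpha+\delta\beta=\delta\big(1-x(1-t^{3})\big).
\]
The determinant of this system is $\delta^{2}-1=t^{-1}(1+t+t^{2})\neq0$. Its solution is $\alpha=-\delta t(1-t)y=u(1-t^{2})y$ and $\beta=1-x(1-t^{3})+t(1-t)y$.
\end{proof}

\begin{defn}[Admissible vectors]
A vector $\alpha X+\beta Y$ is \textbf{admissible} if $\alpha$ is odd, $\beta$ is even and
\[
\alpha\equiv0,\quad\beta\equiv1\pmod{1-t},\qquad\delta\alpha+\beta\equiv1\pmod{1+t+t^{2}}.
\]
\end{defn}

\begin{lemma}\label{lem:solve}
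If $z=\alpha X+\beta Y$ is admissible and $\alpha$ vanishes at $u=i$, then $z=z_{x,y}$ for some $x,y\in R$.
\end{lemma}

\begin{proof}
The even polynomial $\alpha/u$ vanishes at $t=1$ and at $t=-1$. Hence $\alpha=u(1-t^{2})y$ with $y\in R$. The even polynomial
\[
\beta-t(1-t)y=\beta+\alpha/\delta
\]
equals $1$ at $t=1$. Modulo $1+t+t^{2}$ we have $\delta^{2}\equiv1$, so it is congruent to $\beta+\delta\alpha\equiv1$. It is therefore of the form $1-x(1-t^{3})$ with $x\in R$.
\end{proof}

The condition at $u=i$ is removed by twisting around the hole. Let $e_{X}$ and $e_{Y}$ be the operators attached to the pairs of neighbouring ends $p_{1},p_{1}'$ and $p_{1},p_{2}$:
\[
e_{X}(\alpha X+\beta Y)=(\delta\alpha+\beta)X,\qquad e_{Y}(\alpha X+\beta Y)=(\alpha+\delta\beta)Y.
\]
We put $\eta_{X}=t^{-2}(1+ue_{X})^{2}$ and $\eta_{Y}=t^{-2}(1+ue_{Y})^{2}$. Up to a power of $A$, each of $\eta_{X}^{\pm1},\eta_{Y}^{\pm1}$ is the effect of attaching two crossings along the boundary of the hole.

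\begin{lemma}\label{lem:euclid}
For every admissible vector $z$, there are a word $\eta$ in $\eta_{X}^{\pm1},\eta_{Y}^{\pm1}$ and $x,y\in R$ such that $\eta z=z_{x,y}$.
\end{lemma}

\begin{proof}
We first check that the four operators preserve admissibility. By \eqref{eq:power}, they respect the parities of $\alpha$ and $\beta$ and are congruent to the identity modulo $1-t$. The operator $1+ue_{X}$ multiplies $\delta\alpha+\beta$ by $-t$, so $\eta_{X}^{\pm1}$ leaves this quantity unchanged. Likewise $\eta_{Y}^{\pm1}$ leaves $\alpha+\delta\beta$ unchanged. This suffices because $\delta\alpha+\beta\equiv\delta(\alpha+\delta\beta)$ modulo $1+t+t^{2}$.

At $u=i$, we have $t=-1$ and $\delta=0$. An admissible vector then has coordinates $\beta=m$ and $\alpha=in$, with $m$ an odd integer and $n$ an even integer. By \eqref{eq:power},
\[
\eta_{X}^{\pm1}:(m,n)\mapsto(m,\,n\pm2m),\qquad\eta_{Y}^{\pm1}:(m,n)\mapsto(m\mp2n,\,n).
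\]
Suppose $n\neq0$. By parity, $|m|\neq|n|$. If $|n|>|m|$, one of $\eta_{X}^{\pm1}$ decreases $|n|$. If $|m|>|n|$, one of $\eta_{Y}^{\pm1}$ decreases $|m|$. After finitely many steps $n=0$, and lemma~\ref{lem:solve} applies.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
The third statement implies the first, and the first implies the second by proposition~\ref{prop:nec}. Assume the second. Write $V=\alpha+\beta$ with $\alpha$ odd and $\beta$ even, and let $z=\alpha X+\beta Y$.

The vector $z$ is admissible. Indeed, $V=1$ at $u=1$ and at $u=-1$, so $\alpha=0$ and $\beta=1$ at $t=1$. When $u$ is a primitive cube root of unity, so is $t$, and $\delta=1$. There the even polynomial $\delta\alpha+\beta$ takes the same value as $V$, namely $1$.

Lemma~\ref{lem:euclid} gives $z=\eta^{-1}z_{x,y}$. Attach to the tangle $T_{x,y}$ of lemma~\ref{lem:hole} the crossings described by $\eta^{-1}$. We get a tangle $T$ on the torus with one hole, with $\langle T\rangle\doteq z$. Fill the hole with a one-holed torus carrying two disjoint arcs which realize the matching $Z$. The resulting diagram $D$ lies on the surface of genus two, and
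\[
\delta\,[D]\doteq(\alpha X+\beta Y,\,Z)=\delta\,(\alpha+\beta)=\delta\,V.
\]
By lemma~\ref{lem:norm}, $D$ is a knot diagram and $V_{D}=V$.
\end{proof}

\subsection{The torus}

For polynomials with integer exponents, we can stay much closer to classical knots.

\begin{thm}\label{thm:torus}
For $V\in\Z[t^{\pm1}]$, the following are equivalent:
\begin{enumerate}
\item $V$ is the Jones polynomial of a virtual knot,
\item $(1-t)(1-t^{3})$ divides $V-1$,
\item $V$ is the Jones polynomial of a null-homotopic knot in the thickened torus.
\end{enumerate}
\end{thm}

Corollary~\ref{cor:basic} and lemma~\ref{lem:norm} already give a knot in the thickened torus. To control its homotopy class, we use the diagrams
\[
D_{k,x}=\text{the closure of }\ s_{2}^{2}\,s_{3}^{2k}\,\tau(x),\qquad k\in\Z,\ x\in R.
\]

\begin{lemma}\label{lem:null}
If $x$ vanishes at $t=1$, then $D_{k,x}$ is a null-homotopic knot.
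\end{lemma}

\begin{proof}
Lifting the strands of a braid to $\R\times[0,1]$ gives a permutation of $\Z$, and this defines a homomorphism on braid words. Each $s_{i}^{\pm1}$ maps to an involution $r_{i}$, so $\theta$ maps to an involution $r$. The word $\tau_{j}$ maps to $rr_{1}$ if $j$ is even, and to $r_{1}r=(rr_{1})^{-1}$ if $j$ is odd. Thus $\tau(x)$ maps to the power of $rr_{1}$ with exponent $\sum_{j}(-1)^{j}x_{j}$, which is the value of $x$ at $t=1$.

Under our hypothesis, the whole word $s_{2}^{2}s_{3}^{2k}\tau(x)$ therefore maps to the identity. Each strand is then homotopic, with fixed ends, to a vertical segment. Hence $D_{k,x}$ is homotopic to the closure of the empty word, which is a contractible circle.
\end{proof}

\begin{lemma}\label{lem:twist}
For each $k\in\Z$, there is $Q_{k}\in R$ with $Q_{k}(1)=k$ such that, for all $x\in R$,
\[
[D_{k,x}]\doteq1-(1-t)(1-t^{3})\big(Q_{k}-t^{-2k-1}x\big).
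\]
\end{lemma}

\begin{proof}
By \eqref{eq:power} and lemmas~\ref{lem:plane} and~\ref{lem:trans},
\[
s_{3}^{2k}\tau(x)m_{1}=m_{1}+\frac{t^{2k}-1}{\delta}\,n_{1}+u^{3}x\,\nu,\qquad s_{2}^{2}m_{3}=m_{3}+u(1-t)m_{2}.
\]
We pair these two vectors with the help of lemma~\ref{lem:pairings}. By \eqref{eq:closure},
\[
[D_{k,x}]\doteq B_{k}+x\,t\,(1-t)(1-t^{3}),\qquad\text{where}\quad B_{k}=t^{2}+(1+t^{2})\,\frac{t^{2k}-1}{1+t}\in R.
\]
When $t$ is a primitive cube root of unity, $B_{k}=t^{2k+2}$. With $t=e^{h}$, we find
\[
B_{k}=1+(2k+2)h+(2k^{2}+k+2)h^{2}+O(h^{3}),
\]
so that $t^{-2k-2}B_{k}=1-3kh^{2}+O(h^{3})$. On the other hand, $(1-t)(1-t^{3})=3h^{2}+O(h^{3})$. Hence $t^{-2k-2}B_{k}=1-(1-t)(1-t^{3})Q_{k}$ with $Q_{k}\in R$ and $Q_{k}(1)=k$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:torus}]
The third statement implies the first. If the first holds, then by proposition~\ref{prop:nec}, $V-1$ has a double zero at $t=1$ and vanishes at the primitive cube roots of unity. This is the second statement.

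Now let $V=1-(1-t)(1-t^{3})Q$ with $Q\in R$. Choose $k=Q(1)$ and $x=t^{2k+1}(Q_{k}-Q)$. Then $x$ vanishes at $t=1$, so $D_{k,x}$ is null-homotopic by lemma~\ref{lem:null}. Lemma~\ref{lem:twist} gives $[D_{k,x}]\doteq V$, and lemma~\ref{lem:norm} shows that the Jones polynomial of $D_{k,x}$ is $V$.
\end{proof}

\section{Signed ribbon graphs}\label{sec:ribbon}

Let $G$ be a signed ribbon graph, not necessarily orientable. For a spanning subgraph $F$, let $\bar F$ be the complementary one, $e_{\pm}(F)$ its numbers of positive and negative edges, and $f(F)$ its number of boundary components. We consider
\begin{equation}
K(G)=\sum_{F\subseteq G}A^{\,e_{+}(\bar F)+e_{-}(F)-e_{+}(F)-e_{-}(\bar F)}\,\delta^{f(F)-1}.
\end{equation}
Up to a prefactor, this is the evaluation of the signed Bollob\'as--Riordan polynomial which appears in Chmutov's theorem \cite{Chm}. For connected $G$, the expansion of \cite{VT} writes it as a sum of signed monomials indexed by the quasi-trees of $G$.

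A state $s$ of a diagram $D$ defines a signed ribbon graph $G_{D}^{s}$. Its vertices are the circles of $s$. Each crossing gives an edge joining the two arcs of its splitting, positive for an $A$-splitting and negative otherwise. Spanning subgraphs correspond to states, and $K(G_{D}^{s})=[D]$. Every signed ribbon graph is of this form: place on each edge a crossing whose two splittings follow the ends and the long sides of that edge.

\begin{cor}\label{cor:ribbon}
Let $P\in\Z[A^{\pm1}]$ with $P(1)=\pm1$. There is a signed ribbon graph $G$ with $K(G)=P$ if and only if
\[
P=(-A^{3})^{w}\,V,\qquad\text{with }w\in\Z,\quad V\in\Z[u^{\pm1}],\quad V\equiv1\bmod(1-u^{2})(1-u^{3}).
\]
In that case, $G$ can be chosen with one vertex. It can moreover be chosen orientable if and only if $V$ is even.
\end{cor}

\begin{proof}
If $K(G_{D}^{s})=P$, then $D$ is a knot diagram by lemma~\ref{lem:one}, and proposition~\ref{prop:nec} gives the stated form. Conversely, theorem~\ref{thm:main} provides a knot diagram with Jones polynomial $V$, and adding curls sets its writhe to $w$. A knot diagram is connected, so it has a state with a single circle. This state gives a one-vertex ribbon graph.

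If $G$ is orientable, adding an edge to $F$ changes $f(F)$ by $\pm1$. All exponents of $A$ in $K(G)$ are then congruent modulo $4$, so $V$ is even or odd. As $V=1$ at both $u=1$ and $u=-1$, it is even.

If $V$ is even, we use the diagram $D_{k,x}$ of theorem~\ref{thm:torus}. Its alternating orientation extends over the added curls. It orients the circles of any state in such a way that the two arcs at each crossing point in opposite directions. No edge of the ribbon graph is then twisted.
\end{proof}

\appendix
\section{Examples}

\subsection{A knot in the thickened torus}

Let
\[
V=1-(1-t)^{2}(1-t^{3})=2t-t^{2}+t^{3}-2t^{4}+t^{5}.
\]
At $t=i$ its value is $-1+2i$, so it is not the polynomial of a classical knot. Here $Q=1-t$, $k=0$ and $Q_{0}=0$. Thus $x=-t+t^{2}$ and
\[
\tau(x)=\tau_{1}\tau_{2}=s_{1}^{-3}\,\theta\,s_{1}^{-2}\,\theta\,s_{1}^{3}.
\]
The five factors, applied from right to left, send $m_{1}$ successively to
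\begin{gather*}
-t^{3}m_{1},\qquad t^{4}m_{1}+ut^{3}\nu,\qquad t^{2}m_{1}+ut^{3}\nu,\\
-t^{3}m_{1}+u(t^{3}-t^{2})\nu,\qquad m_{1}+u(t^{3}-t^{2})\nu.
\end{gather*}
Pairing the last vector with $s_{2}^{2}m_{3}=m_{3}+u(1-t)m_{2}$ gives
\[
\delta\big(t^{2}+(t^{3}-t^{2})(1-t)(1-t^{3})\big)=\delta\,t^{2}\,V.
\]
The closure of $s_{2}^{2}\tau_{1}\tau_{2}$ is therefore a null-homotopic knot with Jones polynomial $V$.

\subsection{A polynomial with half-integer exponents}

Let
\[
V=1+(1-t)(1-t^{3/2})=2-t-t^{3/2}+t^{5/2}.
\]
The algorithm of lemma~\ref{lem:euclid} stops after two steps:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c||c|}
\hline
vector&$\alpha$&$\beta$&$(m,n)$\\
\hline
$z$&$-u^{3}(1-t)$&$2-t$&$(3,2)$\\
$\eta_{Y}z$&$-u^{-1}(1-t)$&$1+t-t^{2}$&$(-1,2)$\\
$\eta_{X}\eta_{Y}z$&$u^{-3}(1-t)(1-t^{2})$&$t^{-2}+t^{-1}-1$&$(-1,0)$\\
\hline
\end{tabular}
\end{center}
The last line is $z_{x,y}$ with $x=-t^{-2}$ and $y=t^{-2}-t^{-1}$. So $\tau(x)=\tau_{-2}^{-1}$ and $\tau(y)=\tau_{-2}\tau_{-1}$. Starting from $T_{x,y}$, we attach the two crossings of $\eta_{X}^{-1}$, then the two crossings of $\eta_{Y}^{-1}$, and we close with $Z$. The result is a knot on the surface of genus two with Jones polynomial $V$. By corollary~\ref{cor:ribbon}, all its ribbon graphs are non-orientable.

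\end{document}
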